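\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{\sc Remark}[section]
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\1{{\bf 1}}
\def\la{\lambda}
\def\vep{\varepsilon}
\def\cJ{\mathcal J}
\def\noi{\noindent}
\def\limfdd{\ \stackrel{\rm fdd}{\longrightarrow}\ }

\begin{document}

\title{The scaling diagram of linear random fields on $\Z^\nu$:\\ edge effects, critical cases and infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We find the anisotropic scaling limits of linear random fields on $\Z^\nu$ whose coefficients decay as $|t_i|^{-q_i}$ along the $i$th axis and whose innovations are normally attracted to a strictly $\alpha$-stable law. The dimension $\nu$, the index $\alpha\in(0,2]$, the exponents $q_i$ with $\sum 1/q_i<\alpha$ and the growth rates $\la^{\gamma_i}$ of the sides of the summation rectangle are arbitrary. No boundary or critical value is excluded. The normalization and the limit are read off from the maximum of a piecewise linear function of one variable. We allow marginal sums of the coefficients to vanish, which produces limits carried by faces of any codimension. Under negative dependence we also allow oblique dependence axes. This extends the planar, finite variance theorems of Surgailis (2020) and answers several questions raised there.
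\end{quote}

\section{Introduction}

Consider a linear random field (RF)
\begin{equation}\label{X}
X(t)=\sum_{u\in\Z^\nu}a(t-u)\vep(u),\qquad t\in\Z^\nu,
\end{equation}
with i.i.d.\ innovations $\vep(u)$ and $a\not\equiv0$. We call $X$ {\it long-range dependent} (LRD) if $\sum|a(t)|=\infty$. Otherwise it is {\it short-range dependent} (SRD) if $\sum a(t)\ne0$, and {\it negatively dependent} (ND) if $\sum a(t)=0$. Under ND, innovations deep inside a summation region nearly cancel, and those near its boundary may decide the limit law of the sum. These {\it edge effects} were analysed for isotropically growing regions by Lahiri and Robinson \cite{LR}.

For $\gamma,x\in\R_+^\nu$ and $\la\ge1$ put
\begin{equation}\label{S}
n_i:=\la^{\gamma_i},\qquad K_\la(x):=\prod_{i=1}^\nu(0,\lfloor n_ix_i\rfloor],\qquad S_\la(x):=\sum_{t\in K_\la(x)\cap\Z^\nu}X(t).
\end{equation}
The limits of the normalized RFs $S_\la$ as $\la\to\infty$, indexed by $\gamma$, form the {\it scaling diagram} of $X$. Puplinskait\.e and Surgailis \cite{PS15,PS16} discovered that for many planar LRD RFs the limit changes at a single value of $\gamma_2/\gamma_1$, a phenomenon they named {\it scaling transition}. For finite variance linear LRD RFs the diagram was found, apart from boundary values of the parameters, in \cite{PiS17} ($\nu=2$) and \cite{S19} ($\nu=3$).

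The ND case with $\nu=2$ and finite variance is due to Surgailis \cite{S20}, which is our starting point. That paper leaves open the following cases (see its Remarks 2.4, 2.5 and Sec.~5):
\begin{itemize}\itemsep0pt
\item[(a)] dimensions $\nu\ge3$, and infinite variance;
\item[(b)] the transition point under a one-sided edge effect, and the boundaries between parameter regions;
\item[(c)] coefficients whose row or column sums vanish;
\item[(d)] oblique dependence axes.
\end{itemize}
We treat (a)--(c) in a single theorem, and (d) under ND. Our assumptions are as follows.

\smallskip
\noi{\bf (A1)} $\varphi(\theta):=\mathbb E\e^{\i\theta\vep(0)}=\exp\{-\psi(\theta)+o(|\theta|^\alpha)\}$ as $\theta\to0$, where $\e^{-\psi}$ is the characteristic function of a nondegenerate strictly $\alpha$-stable law, $0<\alpha\le2$.
\smallskip

Thus $\psi(c\theta)=c^\alpha\psi(\theta)$ for $c>0$. Zero mean and unit variance give $\psi(\theta)=\theta^2/2$. For $q_1,\dots,q_\nu>0$ let
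$$
p_i:=1/q_i,\qquad Q:=\sum_ip_i,\qquad \rho(t):=\max_i|t_i|^{q_i},\qquad r^Pt:=(r^{p_1}t_1,\dots,r^{p_\nu}t_\nu).
$$
{\bf (A2)} $Q<\alpha$ and $a(t)=a_\infty(t)+o(1/\rho(t))$ as $|t|\to\infty$. Here $a_\infty$ is a Borel function on $\R^\nu\setminus\{0\}$ which is continuous almost everywhere, bounded on $\{\rho=1\}$, and satisfies $a_\infty(r^Pt)=r^{-1}a_\infty(t)$ for $r>0$.
\smallskip

The inequality $Q<\alpha$ is equivalent to $\sum_{t\ne0}\rho(t)^{-\alpha}<\infty$, and it makes \eqref{X} converge. The model of \cite{PiS17,S20} satisfies (A1)--(A2) with $\nu=\alpha=2$.

Under ND the answer is simple to describe. Put $\beta_i:=q_i(1-Q)$. Only the directions $i$ that minimize $\gamma_i\min(1,\alpha\beta_i)$ contribute, and they do so as shown in Table~1. When further cancellations make this limit vanish, our general result, Theorem \ref{main}, looks beyond it.

\begin{table}[ht]
\centering
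\begin{tabular}{|c|l|l|}
\hline
Direction $i$ & Relevant innovations & Several such directions give\\
\hline
$\alpha\beta_i<1$ & at distance $\asymp n_i$ from the $i$th faces & one joint fractional RF\\
$\alpha\beta_i=1$ & at all intermediate distances & independent terms, logarithmic factor\\
$\alpha\beta_i>1$ & at distance $O(1)$ from the $i$th faces & independent terms\\
\hline
\end{tabular}
\caption{Contributions of the minimizing directions under ND (Theorem \ref{ND}).}
\end{table}

The closest work after \cite{S20} is \cite{S23}. It treats planar finite variance RFs under assumptions on the spectral density, and in that setting it obtains logarithmic normalizations on the boundaries and a sum of two independent sheets at the transition point. So the form of the answer to (b) for $\nu=\alpha=2$ is due to \cite{S23}, under different hypotheses. Question (d) was solved in \cite{PiS21} for planar finite variance LRD RFs.

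Bierm\'e, Durieu and Wang \cite{BDW} found Gaussian anisotropic limits in every dimension for an LRD model built from a random graph. Their division of the coordinates into those with independent, fractional and invariant increments reappears below. Damarackas and Paulauskas allowed ND and infinite variance for coefficients of product form \cite{DP17} and in particular examples on $\Z^2$ and $\Z^3$ \cite{DP19}. Stable sheets with a zero Hurst index occur as local limits in \cite{PiS22}. Spodarev \cite{Sp} studies infinitely divisible moving averages on $\R^\nu$ whose kernel integrates to zero, including limits that need no normalization.

Sec.~2 states the results and Sec.~3 proves them. Sec.~4 works out the case of vanishing row and column sums. Sec.~5 says what remains open.

\smallskip
{\it Notation.} $N:=\{1,\dots,\nu\}$ and $|\gamma|:=\sum\gamma_i$. For $J\subset N$ we write $J^c:=N\setminus J$, $t_J:=(t_i)_{i\in J}$, $Q_J:=\sum_{i\in J}p_i$ and $\rho(t_J):=\max_{i\in J}|t_i|^{q_i}$ (zero if $J=\emptyset$). Integer parts of vectors are taken coordinatewise. Positive constants $C,c$ do not depend on $\la$. Convergence of finite-dimensional distributions on $\R^\nu_+=(0,\infty)^\nu$ is denoted by $\limfdd$.

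\section{Main results}

Assumptions (A1) and (A2) are in force unless stated otherwise. Let $m(r):=\sum_{\rho(t)\le r}a(t)$. Our main theorem assumes that
\begin{equation}\label{kappa}
\kappa:=\lim_{r\to\infty}r^{1-Q}m(r)\quad\mbox{exists and is finite.}
\end{equation}
By dominated convergence this always holds for $Q>1$, with $\kappa=\int_{\rho\le1}a_\infty$. For $Q<1$ it is equivalent to ND, and then $\kappa=-\int_{\rho>1}a_\infty$. The cases where \eqref{kappa} fails are covered by Theorem \ref{rest}.

\medskip
\noi{\it Cancellations.} If $Q_{J^c}<1$, the marginal sums
$$a_J(t_J):=\sum_{t_{J^c}}a(t)$$
converge absolutely. Call $J$ {\it null} if $Q_{J^c}<1$ and $a_J\equiv0$. A family $\cJ$ of nonempty subsets of $N$ is {\it admissible} if it is closed under taking supersets and every nonempty $J\notin\cJ$ is contained in a null set. Note that then $N\in\cJ$.

The family of all nonempty subsets is always admissible. The smallest admissible family, denoted by $\cJ_a$, consists of the nonempty sets that are contained in no null set. It is the one that gives the sharpest result.

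\medskip
\noi{\it Dominant scales.} Fix $\gamma$ and an admissible $\cJ$. Put $s_i:=\gamma_iq_i$, $s_0:=\min_is_i$ and, for $s\ge0$,
\begin{gather}
\Phi(s,J):=\alpha\Big(\sum_{i\in N}\min(\gamma_i,sp_i)-s\Big)+sQ_J+\sum_{i\notin J}\gamma_i,\label{Phi}\\
\Phi(s):=\max_{J\in\cJ}\Phi(s,J),\qquad H:=\frac1\alpha\max_{s\ge0}\Phi(s),\qquad\Theta:=\{s\ge0:\Phi(s)=\alpha H\}.\nonumber
\end{gather}
The function $\Phi(s)$ is continuous and piecewise linear, with final slope $Q-\alpha<0$, so the maximum exists. Also $H\ge0$, because $\Phi(0,N)=0$. Define
$$
\Omega:=\big\{(s,J)\in[0,\infty)\times\cJ:\ \Phi(s,J)=\alpha H,\ J\supset\{i:s_i\le s\}\big\}.
$$
Adding $i$ to $J$ changes $\Phi(s,J)$ by $p_i(s-s_i)$. Hence every $s\in\Theta$ occurs in some pair of $\Omega$.

A {\it cell} is a component $\Delta$ of $(0,\infty)\setminus\{s_1,\dots,s_\nu\}$. If $(s,J)\in\Omega$ with $s$ in a cell $\Delta$, then by linearity $\Delta\times\{J\}\subset\Omega$, and $\Delta$ is bounded. When this happens for some pair we speak of the {\it logarithmic case}. Otherwise $\Omega$ is finite and we speak of the {\it power case}.

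\medskip
\noi{\it Limit fields.} A pair $(s,J)\in\Omega$ divides $N$ into four sets:
$$
D:=\{i:s_i<s\},\qquad M:=\{i:s_i=s\},\qquad E:=\{i\in J:s_i>s\},\qquad L:=J^c.
$$
Let $\eta(y,t):=\1(y+t>0)-\1(y>0)$. For $x\in\R_+^\nu$ and a.e.\ $y\in\R^\nu$ put
$$h_{s,J}(x;y):=k_{s,J}(x;y_J)\prod_{i\in L}\1(0<y_i\le x_i),$$
where
\begin{align}
k_{0,J}(x;y_J)&:=\sum_{t\in\Z^\nu}a(t)\prod_{i\in J}\eta(y_i,t_i),\label{k0}\\
k_{s,J}(x;y_J)&:=\prod_{i\in D}x_i\int^*a_\infty(-y_D,t_{D^c})\prod_{i\in M}\1(0<y_i+t_i\le x_i)\prod_{i\in E}\eta(y_i,t_i)\,\d t_{D^c},\quad s>0.\label{ks}
\end{align}
The integral is an ordinary one unless $D=E=\emptyset$. In that case $a_\infty$ is integrated against a function $f$ which is constant on some set $\{\rho\le\delta\}$, and
\begin{equation}\label{fp}
\int^*a_\infty f:=\int_{\rho>\delta}a_\infty f+\kappa\delta^{Q-1}f(0).
\end{equation}
This does not depend on $\delta$, since \eqref{kappa} gives $\int_{\delta<\rho\le\delta'}a_\infty=\kappa(\delta'^{\,Q-1}-\delta^{Q-1})$. It equals $\int a_\infty f$ for $Q>1$ and $\int a_\infty(f-f(0))$ for $Q<1$, as in the kernels of \cite{PiS17,S20}.

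Let $W$ be a stable noise on $\R^\nu$, so that $\mathbb E\exp\{\i\int h\,\d W\}=\exp\{-\int\psi(h(y))\d y\}$ for $h\in L^\alpha(\R^\nu)$; see \cite{ST}. Take independent copies $W_z$, $z\in[0,\infty)^E$, and set
\begin{equation}\label{V}
V_{s,J}(x):=\sum_z\chi(x,z)\int h_{s,J}(x;y)W_z(\d y),\qquad \chi(x,z):=\prod_{i\in E}\big(\1(z_i=0)-\1(z_i=x_i)\big).
\end{equation}
Only $2^{|E|}$ values of $z$ contribute. They label the faces of the rectangle $(0,x]$ obtained by fixing the coordinates in $E$. The RF $V_{s,J}$ is linear in $x_i$ for $i\in D$ and has independent increments in $x_i$ for $i\in L$.

Two variants of \eqref{V} are needed.
\begin{itemize}\itemsep0pt
\item For the {\it corner pair} $(0,N)$, the integral in \eqref{V} is replaced by $\sum_{y\in\Z^\nu}h_{0,N}(x;y)\vep_z(y)$, where the $\vep_z$ are independent copies of the field of innovations.
\item For $\Delta\times\{J\}\subset\Omega$, the kernel $h_{s,J}$ is the same for all $s\in\Delta$. We define $V_{\Delta,J}$ by \eqref{V} with the kernel $|\Delta|^{1/\alpha}\1(1<\rho(y_J)\le\e)h_{s,J}(x;y)$, where $|\Delta|$ is the length of $\Delta$.
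\end{itemize}
The {\it components} are the RFs $V_{s,J}$, $(s,J)\in\Omega$, in the power case, and the RFs $V_{\Delta,J}$, $\Delta\times\{J\}\subset\Omega$, in the logarithmic case.

The fractional Brownian sheet (FBS) $B_{H_1,\dots,H_\nu}$ is the centered Gaussian RF with covariance $\prod_i\frac12(x_i^{2H_i}+x_i'^{\,2H_i}-|x_i-x_i'|^{2H_i})$. Following \cite{S20}, a factor with $H_i=0$ means $\frac12(1+\1(x_i=x_i'))$.

\begin{prop}\label{exist} Assume \eqref{kappa}.

\noi(i) All components are well defined.

\noi(ii) A component with $s>0$ is nonzero if $a_{\infty,J}(t_J):=\int a_\infty(t)\d t_{J^c}$ is not a.e.\ zero. If $\cJ=\cJ_a$, every component with $s=0$ is nonzero.

\noi(iii) Let $\alpha=2$. A component with $|M|\le1$, other than $V_{0,N}$, is a multiple of an FBS. Its indices are $H_i=1,0,\frac12$ for $i\in D,E,L$ respectively, and $H_j=q_j(Q_{D^c}-1+Q_J/2)$ if $M=\{j\}$.
\end{prop}

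\begin{thm}\label{main} {\rm[The general scaling diagram.]} Assume \eqref{kappa}. For every $\nu\ge1$, every $\gamma\in\R^\nu_+$ and every admissible $\cJ$,
\begin{align*}
\la^{-H}S_\la&\limfdd\sum_{(s,J)\in\Omega}V_{s,J}&&\mbox{in the power case,}\\
\la^{-H}(\log\la)^{-1/\alpha}S_\la&\limfdd\sum_{\Delta\times\{J\}\subset\Omega}V_{\Delta,J}&&\mbox{in the logarithmic case.}
\end{align*}
In both sums the components are independent.
\end{thm}

To make this explicit under ND, let $\mu(\d t):=a_\infty(t)\d t$ and $\beta_i:=q_i(1-Q)$. Put
$$
\gamma_*:=\min_i\gamma_i\min(1,\alpha\beta_i),\qquad I:=\{i:\gamma_i\min(1,\alpha\beta_i)=\gamma_*\},
$$
and split $I$ into $I_-,I_0,I_+$ according as $\alpha\beta_i<1$, $=1$ or $>1$. Define the {\it fractional RF}
$$
Y_M(x):=\int W(\d y)\prod_{i\notin M}\1(0<y_i\le x_i)\int\Big[\prod_{i\in M}\1(0<y_i+t_i\le x_i)-\prod_{i\in M}\1(0<y_i\le x_i)\Big]\mu(\d t),
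$$
so that $Y_\emptyset=0$. Define the {\it face RF}
$$F_i(x):=\Lambda_{i,0}(x_{N\setminus\{i\}})-\Lambda_{i,x_i}(x_{N\setminus\{i\}}).$$
Here the $\Lambda_{i,z}$, $z\ge0$, are independent L\'evy sheets on $\R_+^{\nu-1}$ with characteristic function $\exp\{-\psi_i(\theta)\prod_{j\ne i}x_j\}$, where
$$
\psi_i(\theta):=\begin{cases}\sum_{k\in\Z}\psi\big(\theta\sum_{t:\,t_i>k}a(t)\big),&\alpha\beta_i>1,\\[2pt]
\psi\big(\theta\mu(t_i>1)\big)+\psi\big(-\theta\mu(t_i<-1)\big),&\alpha\beta_i=1.\end{cases}
$$

\begin{thm}\label{ND} {\rm[Negative dependence.]} Let $\nu\ge2$, $Q<1$ and $\sum a(t)=0$. Put $H=(|\gamma|-\gamma_*)/\alpha$. Then, with independent summands,
\begin{align*}
\la^{-H}S_\la&\limfdd Y_{I_-}+\sum_{i\in I_+}F_i&&\mbox{if }I_0=\emptyset,\\
\la^{-H}(\gamma_*\log\la)^{-1/\alpha}S_\la&\limfdd\sum_{i\in I_0}F_i&&\mbox{if }I_0\ne\emptyset.
\end{align*}
These limits depend on $\gamma$ only through $I$, so there are at most $2^\nu-1$ of them.
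\end{thm}

\begin{thm}\label{LRD} {\rm[Long-range dependence.]} Let $1<Q<\alpha$ and $Q^*:=\alpha(Q-1)/(\alpha-1)$. Let $s$ be the smallest number for which $J:=\{i:s_i\le s\}$ satisfies $Q_J\ge Q^*$, and put $H=\Phi(s,J)/\alpha$. If $Q_J>Q^*$, then $\la^{-H}S_\la\limfdd V_{s,J}$. If $Q_J=Q^*$, then $\la^{-H}(\log\la)^{-1/\alpha}S_\la\limfdd V_{\Delta,J}$ with $\Delta=(s,\min_{i\notin J}s_i)$.
\end{thm}

\begin{thm}\label{rest} {\rm[SRD and the boundary $Q=1$.]} Let $r_0:=\la^{s_0}$ and $\Lambda(x):=W((0,x])$.

\noi(i) If $Q<1$ and $\sum a(t)\ne0$, then $\la^{-|\gamma|/\alpha}S_\la\limfdd(\sum a(t))\Lambda$.

\noi(ii) Let $Q=1$. Along any sequence $\la\to\infty$ with $|m(r_0)|\to\infty$, we have $m(r_0)^{-1}\la^{-|\gamma|/\alpha}S_\la\limfdd\Lambda$. Along any sequence with $m(r_0)\to\kappa\in\R$, we have $\la^{-|\gamma|/\alpha}S_\la\limfdd V_{s_0,M}$, where $M=\{i:s_i=s_0\}$ and \eqref{fp} is read as $\int a_\infty\,(f-f(0)\1(\rho\le1))+\kappa f(0)$.
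\end{thm}

For $Q=1$ one has $m(r)/\log r\to\int_{1<\rho\le\e}a_\infty$. So the first alternative in (ii) holds whenever this integral is nonzero.

\begin{thm}\label{obl} {\rm[Oblique dependence axes.]} Let $\nu\ge2$, $Q<\min(1,\alpha)$ and $\sum a(t)=0$. Replace the asymptotic relation in {\rm(A2)} by
$$a(t)=a_\infty(T^{-1}t)+o(1/\rho(T^{-1}t)),$$
where $T$ is an invertible matrix. Put $\bar q_i:=\min\{q_j:T_{ij}\ne0\}$ and $\bar T_{ij}:=T_{ij}\1(q_j=\bar q_i)$. Then Theorem \ref{ND} holds with $\beta_i:=\bar q_i(1-Q)$ and with $\mu$ the image of $|\det T|\,a_\infty(w)\d w$ under $\bar T$ (on sets bounded away from the origin).
\end{thm}

\begin{remark} Take $\nu=2$, $\psi(\theta)=\theta^2/2$ and $\gamma_1=1$. In the notation of \cite{S20}, $H_i=\frac12-\beta_i$, $Y_{\{1\}}=\sigma_1B_{H_1,1/2}$ and, for $\beta_2>\frac12$, $F_2=\sigma_{\rm edge,1}B_{1/2,0}$. So Theorem \ref{ND} contains the three main theorems of \cite{S20}. For $\beta_1<\frac12<\beta_2$, at the transition point $\gamma_2=2\beta_1$, it gives
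$$\la^{-1/2}S_\la\limfdd\sigma_1B_{H_1,1/2}+\sigma_{\rm edge,1}B_{1/2,0}$$
with independent sheets. Both constants are nonzero if, say, $\inf\rho a_\infty>0$. Hence the limit $B_{1/2,0}$ conjectured in \cite[Remark 2.4]{S20} has to be replaced by this sum, as in the spectral model of \cite{S23}.
\end{remark}

\begin{remark} In Theorem \ref{obl} let $\nu=2$ and $q_1<q_2$. The dependence axis, that is, the direction of slowest decay, is spanned by the first column of $T$. If it is oblique, then $\bar q_1=\bar q_2=q_1$, so $I$ changes exactly at $\gamma_2/\gamma_1=1$. For $\alpha=2$ the limits on the two sides are multiples of $B_{h,1/2}$ and $B_{1/2,h}$, with $h=(\frac12-q_1(1-Q))_+$. Whenever these multiples are nonzero, this proves under ND the conjecture of \cite[Sec.~5]{S20} that the transition point is $1$ for all $q_1,q_2$.
\end{remark}

\section{Proofs of Theorems \ref{main}--\ref{obl}}

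\subsection{Outline of the proof and preliminaries}

As in \cite{PiS17,S20}, we write partial sums as linear forms in the innovations and study the rescaled weights. We have $S_\la(x)=\sum_uG(x;u)\vep(u)$, where
$$
G(x;u):=\sum_{t\in\Z^\nu}a(t)\prod_{i\in N}f_i(t_i),\qquad f_i(t_i):=\1(0<u_i+t_i\le\lfloor n_ix_i\rfloor).
$$
We use this formula for all $u\in\R^\nu$, so that $G(x;u)=G(x;\lceil u\rceil)$. Fix finitely many $x^{(l)}\in\R_+^\nu$ and $\theta_l\in\R$, and put $G(u):=\sum_l\theta_lG(x^{(l)};u)$. Suppose that $\sup|G|=o(A_\la)$ and $\int|G|^\alpha=O(A_\la^\alpha)$. Then by (A1)
\begin{equation}\label{cf}
\mathbb E\exp\Big\{\i A_\la^{-1}\sum_l\theta_lS_\la(x^{(l)})\Big\}=\prod_{u\in\Z^\nu}\varphi(G(u)/A_\la)=\exp\Big\{-A_\la^{-\alpha}\int\psi(G(u))\d u+o(1)\Big\}.
\end{equation}

To evaluate the integral we attach a single scale $R(u)$ to each point $u$. Let $Z_i$ consist of $0$ and all the numbers $x_i^{(l)}$. Define
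\begin{gather*}
d_i(u):=\min_{z\in Z_i}|u_i-\lfloor n_iz\rfloor|,\qquad {\cal O}(u):=\{i:u_i\notin[0,\lfloor n_i\max Z_i\rfloor]\},\\
R(u):=\min\Big\{\max_{i\in J}d_i(u)^{q_i}:\ J\in\cJ,\ J\supset{\cal O}(u)\Big\}.
\end{gather*}
A $\rho$-ball about $u$ of radius less than $R(u)$ either misses all the rectangles or meets their boundaries only in directions where the coefficients cancel. For $r\ge1$ put
$$
g(r):=\frac1r\prod_{i\in N}\min(n_i,r^{p_i}),\qquad\bar g(r):=\sum_{k\ge0}g(2^kr),\qquad v(r):=\max_{J\in\cJ}r^{Q_J}\prod_{i\notin J}n_i.
$$
Each of these functions changes by a bounded factor when $r$ does, and
\begin{equation}\label{gv}
g(\la^s)^\alpha v(\la^s)=\la^{\Phi(s)}.
\end{equation}
Lemma \ref{bound} shows that $\bar g(r)$ controls $G$, and $v(r)$ the volume, on the shell $R\asymp r$. Consequently only the scales $\la^s$, $s\in\Theta$, matter. Lemma \ref{local} finds the limit on each of them.

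We often use the bound $|a(t)|\le C/(1+\rho(t))$ and the estimate
\begin{equation}\label{tail}
\sum_{t_J:\,\rho(t_J)>r}\rho(t_J)^{-1}\le Cr^{Q_J-1}\qquad(Q_J<1,\ r\ge1),
\end{equation}
as well as its analogue for integrals. It follows by summing over dyadic shells. Condition \eqref{kappa} is assumed in Secs.~3.2 and 3.3.

\subsection{Three auxiliary lemmas}

\begin{lem}\label{pairs} Let $(s,J)\in\Omega$. Then $Q_{E\cup L}<1$. For every $i\in E$, the set $J\setminus\{i\}$ is null and does not belong to $\cJ$.
\end{lem}

\noi{\it Proof.} The right derivative of $\Phi(\cdot,J)$ at $s$ is $\alpha(Q_{E\cup L}-1)+Q_J$. It is nonpositive and $Q_J>0$, so $Q_{E\cup L}<1$.

Removing $i\in E$ from $J$ strictly increases $\Phi(s,J)$, so $J\setminus\{i\}\notin\cJ$. The sums $a_{J\setminus\{i\}}$ converge absolutely, because $Q_{L\cup\{i\}}<1$. If $J\setminus\{i\}\ne\emptyset$, this set lies in a null set, and $a_{J\setminus\{i\}}\equiv0$ by Fubini's theorem. If $J=\{i\}$, then $Q=Q_{E\cup L}<1$, and $\sum a(t)=0$ by \eqref{kappa}. \hfill$\Box$

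\begin{lem}\label{bound} We have $\sup|G|\le C\bar g(1)$ and
\begin{equation}\label{point}
|G(u)|\le C\bar g(R(u)\vee1),\qquad u\in\R^\nu.
\end{equation}
Moreover, with $\omega(r):={\rm dist}(\log r,\Theta\log\la)$,
\begin{equation}\label{shell}
\int_{r<R\le\e r}|G|^\alpha\le C\la^{\alpha H}\e^{-c\omega(r)}\quad(r\ge1),\qquad\int_{R\le1}|G|^\alpha\le C\la^{\alpha H}\e^{-c\omega(1)}.
\end{equation}
\end{lem}

\noi{\it Proof.} For the pointwise bounds it suffices to consider $G(x;u)$ with $x=x^{(l)}$. For $r\ge1$, at most $Crg(r)$ lattice points $t$ satisfy $\rho(t)\le r$ and $\prod f_i(t_i)\ne0$. Hence the terms of $G(x;u)$ with $\rho(t)>r$ contribute at most $C\bar g(r)$, and all terms together contribute at most $C\bar g(1)$. This proves the first claim, and \eqref{point} for $R(u)\le2$.

Now let $r:=R(u)/2>1$, and let $G'$ be the sum of the terms with $\rho(t)\le r$. We show that $|G'|\le Cg(r)$. Put $J_u:=\{i:d_i(u)^{q_i}\le r\}$. For $i\notin J_u$ the factor $f_i$ is constant on $|t_i|\le r^{p_i}$, and the constant is zero if $i\in{\cal O}(u)$. So $G'=0$ unless ${\cal O}(u)\subset J_u$, which we now assume. Then $J_u\notin\cJ$ by the definition of $R$, and
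\begin{equation}\label{small}
r^{p_i}<d_i(u)\le Cn_i,\qquad i\notin J_u.
\end{equation}
If $J_u=\emptyset$, then $G'=m(r)\1(u\in K_\la(x))$. This is $O(r^{Q-1})=O(g(r))$ by \eqref{kappa} and \eqref{small}. Otherwise $J_u$ lies in a null set $J$. For each $t_J$, \eqref{tail} gives
$$
\Big|\sum_{t_{J^c}:\,\rho(t_{J^c})\le r}a(t)\Big|=\Big|\sum_{t_{J^c}:\,\rho(t_{J^c})>r}a(t)\Big|\le Cr^{Q_{J^c}-1}.
$$
The factors $f_i$, $i\notin J$, are constant in $G'$. Summing over $t_J$ and using \eqref{small}, we get
$$|G'|\le Cr^{Q_{J^c}-1}\prod_{i\in J}\min(n_i,r^{p_i})\le Cg(r).$$
This proves \eqref{point}.

If $R(u)\le r$, then for some $J\in\cJ$ we have $d_i(u)\le r^{p_i}$ for $i\in J$ and $0\le u_i\le Cn_i$ for $i\notin J$. So $\{R\le r\}$ has volume at most $Cv(r)$.

Since $\Phi$ has finitely many linear pieces and a negative final slope, $\Phi(s)\le\alpha H-c\,{\rm dist}(s,\Theta)$ for some $0<c<p_*:=\min p_i$. By \eqref{gv}, $g(r)^\alpha v(r)\le\la^{\alpha H}\e^{-c\omega(r)}$. Also $v(2^kr)\ge2^{kp_*}v(r)$, because $\emptyset\notin\cJ$, and $\omega(2^kr)\ge\omega(r)-k\log2$. Therefore
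$$
\bar g(r)v(r)^{1/\alpha}\le\la^H\e^{-c\omega(r)/\alpha}\sum_{k\ge0}2^{-k(p_*-c)/\alpha}.
$$
Together with \eqref{point} and the volume bound, this proves \eqref{shell}. \hfill$\Box$

\medskip
For $(s,J)\in\Omega$ and $z\in Z_E:=\prod_{i\in E}Z_i$ put
$$h^z_{s,J}(y):=\sum_l\theta_l\chi(x^{(l)},z)h_{s,J}(x^{(l)};y).$$
Call $y$ {\it generic} if $y_i\ne0$ for $i\in D\cup E$ and $y_i\notin Z_i$ for $i\in M\cup L$. For generic $y$ the expressions \eqref{k0}--\eqref{fp} converge absolutely. Indeed, $Q_{E\cup L}<1$, and $\eta(y_i,t_i)=0$ for $|t_i|<|y_i|$.

\begin{lem}\label{local} Let $s\in\Theta$ and $r=\la^s$. There are measurable functions $R_{J,z}:\R^\nu\to(0,\infty)$, equal a.e.\ to $\rho(y_J)$ when $M=\emptyset$, such that for $0<b<b'<\infty$
\begin{equation}\label{loc}
\la^{-\alpha H}\int_{br<R\le b'r}\psi(G)\ \longrightarrow\sum_{J:\,(s,J)\in\Omega}\ \sum_{z\in Z_E}\int_{b<R_{J,z}\le b'}\psi(h^z_{s,J}).
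\end{equation}
For $s=0$ one may also take $b=0$. The same holds with $|\cdot|^\alpha$ in place of $\psi$, and the limits are finite.
\end{lem}

\noi{\it Proof. Step 1: the relevant sets $J$.} Let $U:=\{br<R\le b'r\}$. The set $E\cup L=\{i:s_i>s\}$ depends only on $s$, and $g(2^kr)\le2^{k(Q_{E\cup L}-1)}g(r)$. So Lemma \ref{pairs} and \eqref{point} give
\begin{equation}\label{dom}
|G|\le Cg(r)\quad\mbox{on }U,\qquad\mbox{where}\quad g(r)=r^{Q_{E\cup L}-1}\prod_{i\in D\cup M}n_i.
\end{equation}
For $u\in U$ the set $J(u):=\{i:s_i\le s\mbox{ or }d_i(u)^{q_i}\le b'r\}$ belongs to $\cJ$ and contains ${\cal O}(u)$. Moreover $|u_i|\le Cr^{p_i}$ whenever $s_i\le s$. Thus $U_J:=\{u\in U:J(u)=J\}$ has volume at most $Cr^{Q_J}\prod_{i\notin J}n_i$, and $\int_{U_J}|G|^\alpha\le C\la^{\Phi(s,J)}$. This is $o(\la^{\alpha H})$ unless $(s,J)\in\Omega$. Fix $J$ with $(s,J)\in\Omega$.

\smallskip
\noi{\it Step 2: the domain.} For large $\la$, $U_J$ is the disjoint union over $z\in Z_E$ of the sets
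$$U_{J,z}:=\{u\in U_J:|u_i-\lfloor n_iz_i\rfloor|^{q_i}\le b'r\mbox{ for }i\in E\}.$$
On $U_{J,z}$ substitute $u=u(y)$, where
$$
u_i=\lfloor n_iz_i\rfloor+r^{p_i}y_i\quad(i\in E),\qquad u_i=r^{p_i}y_i\quad(i\in D\cup M),\qquad u_i=n_iy_i\quad(i\in L).
$$
The Jacobian equals $\la^{\alpha H}g(r)^{-\alpha}$, and $y$ stays in a fixed bounded set.

Let $y$ be generic. If $y_i\notin(0,\max Z_i)$ for some $i\in L$, then $h^z_{s,J}(y)=0$ and eventually $u(y)\notin U_J$. For such $y$ the value of $R_{J,z}(y)$ is irrelevant.

Otherwise ${\cal O}(u(y))$ is eventually a fixed set ${\cal O}$ with $D\subset{\cal O}\subset J$. The ratio $d_i(u(y))^{q_i}/r$ tends to infinity for $i\in L$. It tends to $\varrho_i:=|y_i|^{q_i}$ for $i\in D\cup E$, and to $\varrho_i:={\rm dist}(y_i,Z_i)^{q_i}$ for $i\in M$. Hence
$$
R(u(y))/r\ \to\ R_{J,z}(y):=\min\Big\{\max_{i\in J'}\varrho_i:\ J'\in\cJ,\ {\cal O}\subset J'\subset J\Big\}.
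$$
Every such $J'$ contains $D$. It also contains $E$, by Lemma \ref{pairs} and closure of $\cJ$ under supersets. So $R_{J,z}(y)\ge\rho(y_{D\cup E})$, with equality if $M=\emptyset$. The level sets of $R_{J,z}$ have measure zero. It follows that $\1(u(y)\in U_{J,z})\to\1(b<R_{J,z}(y)\le b')$ for almost every such $y$.

By \eqref{dom}, bounded convergence and the homogeneity of $\psi$, it remains to prove that
\begin{equation}\label{ptw}
G(x;u(y))/g(r)\ \to\ \chi(x,z)h_{s,J}(x;y)\qquad\mbox{for }x=x^{(l)}\mbox{ and a.e. }y.
\end{equation}

\noi{\it Step 3: the integrand.} Fix a generic $y$; constants may now depend on it. For $i\in L$ we have $f_i(t_i)=\1(0<y_i\le x_i)$ when $|t_i|\le cn_i$ and $\la$ is large. Replace these factors by their constant values. By \eqref{tail}, the error is at most
$$C\Big(\min_{i\in L}n_i^{q_i}\Big)^{Q_{E\cup L}-1}\prod_{i\in D\cup M}n_i=o(g(r)).$$
We are left with the series $\sum_ta(t)\prod_{i\in J}f_i(t_i)$. It converges absolutely, since $t_{D\cup M}$ ranges over a finite set and $Q_{E\cup L}<1$. For $i\in E$ the set $J\setminus\{i\}$ is null, so subtracting a constant from $f_i$ does not change the sum. Doing this for each $i\in E$ in turn, we see that the series equals
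$$
G^\circ:=\sum_ta(t)\prod_{i\in D\cup M}f_i(t_i)\prod_{i\in E}\big(f_i(t_i)-f_i(0)\big).
$$

If $s=0$, then $E=J$, $g(r)=1$ and $\sum|a(t)|<\infty$. Also $f_i(t_i)-f_i(0)\to(\1(z_i=0)-\1(z_i=x_i))\eta(y_i,t_i)$. So \eqref{ptw} follows by dominated convergence.

If $s>0$, write the sum as an integral over $w\in\R^\nu$ by putting
$$t_i=\lceil r^{p_i}w_i\rceil\quad(i\notin D),\qquad t_i=\lceil n_iw_i\rceil-\lceil u_i\rceil\quad(i\in D).$$
This gives
\begin{equation}\label{int}
\frac{G^\circ}{g(r)}=\int ra(t)\prod_{i\in D\cup M}f_i(t_i)\prod_{i\in E}\big(f_i(t_i)-f_i(0)\big)\,\d w.
\end{equation}
Here $r^{-P}t\to(-y_D,w_{D^c})$. By (A2), for a.e.\ $y$ the integrand converges for a.e.\ $w$ to
$$
a_\infty(-y_D,w_{D^c})\,\chi(x,z)\prod_{i\in D}\1(0<w_i\le x_i)\prod_{i\in M}\1(0<y_i+w_i\le x_i)\prod_{i\in E}\eta(y_i,w_i).
$$
On the part of its support where $\rho(t)>\delta r$, the vector $w_{D\cup M}$ is bounded and the integrand is at most $C_\delta/(1+\rho(w_{E\cup L}))$ in absolute value. This majorant is integrable.

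If $D\cup E\ne\emptyset$, this part is the whole support for small $\delta$ and large $\la$, and \eqref{ptw} follows. If $D=E=\emptyset$, then for small $\delta$ and large $\la$ the product in \eqref{int} equals the constant $\prod_{i\in M}\1(0<y_i\le x_i)$ on $\rho(t)\le\delta r$. That region contributes this constant times $r^{1-Q}m(\delta r)\to\kappa\delta^{Q-1}$. In view of \eqref{fp}, this proves \eqref{ptw} again. \hfill$\Box$

\subsection{Proof of Theorem \ref{main} and Proposition \ref{exist}}

Let $A_\la$ be the normalization in the theorem. We first find the limit of $A_\la^{-\alpha}\int\psi(G)$.

\smallskip
\noi{\it Power case.} Here $\Theta$ is finite. For $b>1$ let $U_b$ be the union of the sets $\{\la^s/b<R\le b\la^s\}$, $s\in\Theta\setminus\{0\}$, together with $\{R\le b\}$ if $0\in\Theta$. These sets are disjoint for large $\la$, and $\{R=0\}$ has measure zero. Summing \eqref{shell} over $r=\e^j$, $j\ge0$, gives
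$$
\int|G|^\alpha\le CA_\la^\alpha,\qquad\limsup_{\la\to\infty}A_\la^{-\alpha}\int_{U_b^c}|G|^\alpha\le Cb^{-c}.
$$
Apply Lemma \ref{local} on $U_b$ and let $b\to\infty$. The version with $|\cdot|^\alpha$ shows by monotone convergence that all $h^z_{s,J}$ belong to $L^\alpha$. The version with $\psi$ then yields
\begin{equation}\label{lim1}
A_\la^{-\alpha}\int\psi(G)\ \to\sum_{(s,J)\in\Omega}\ \sum_{z\in Z_E}\int\psi(h_{s,J}^z).
\end{equation}

\noi{\it Logarithmic case.} The integral $\int_1^\infty\1(r<R\le\e r)\,\d r/r$ equals $1$ for $R\ge\e$ and lies in $[0,1]$ otherwise. Put $r=\la^s$, and use \eqref{shell} on $\{R\le\e\}$. This gives
$$
A_\la^{-\alpha}\int\psi(G)=\int_0^\infty\Big(\la^{-\alpha H}\int_{\la^s<R\le\e\la^s}\psi(G)\Big)\d s+O(1/\log\la).
$$
By \eqref{shell} the bracket is at most $C\la^{-c\,{\rm dist}(s,\Theta)}$ in absolute value. For $s\in\Theta$ lying in a cell we have $M=\emptyset$, and Lemma \ref{local} gives its limit. By dominated convergence,
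\begin{equation}\label{lim2}
A_\la^{-\alpha}\int\psi(G)\ \to\sum_{\Delta\times\{J\}\subset\Omega}|\Delta|\sum_{z\in Z_E}\int_{1<\rho(y_J)\le\e}\psi(h_{s,J}^z(y))\,\d y,
\end{equation}
where $s$ is any point of $\Delta$. The same holds with $|\cdot|^\alpha$, with a finite limit.

\smallskip
Taking a single point $x^{(1)}$ and $z=0$ in these two cases proves Proposition \ref{exist}(i). Apart from the corner pair, the right-hand sides of \eqref{lim1} and \eqref{lim2} are the characteristic exponents of the asserted limits.

Since $N\in\cJ$, we have $v(r)\ge r^Q$. So by \eqref{gv}
\begin{equation}\label{gsmall}
g(r)\le\min(r^{Q-1},\la^Hr^{-Q/\alpha}).
\end{equation}
If $A_\la\to\infty$, dominated convergence gives $\sup|G|/A_\la\le C\sum_kg(2^k)/A_\la\to0$. In this case there is no corner component, and the theorem follows from \eqref{cf}.

It remains to treat the power case with $H=0$, where $A_\la=1$. As $\Phi(0,J)>0$ for $J\ne N$, we have $\cJ=\{N\}$, $(0,N)\in\Omega$ and $R=\max_id_i^{q_i}$. For an integer $k\ge1$ let $\Gamma_k$ be the union of the cubes $(\lfloor n_iz_i\rfloor)_{i\in N}+(-k,k]^\nu$, $z\in Z_N$. For the corner pair both sides of \eqref{ptw} are constant on unit cubes. Therefore
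$$
\prod_{u\in\Gamma_k\cap\Z^\nu}\varphi(G(u))\ \to\prod_{z\in Z_N}\ \prod_{y\in(-k,k]^\nu\cap\Z^\nu}\varphi(h_{0,N}^z(y)).
$$
As $k\to\infty$, the right side tends to $\mathbb E\exp\{\i\sum_l\theta_lV_{0,N}(x^{(l)})\}$.

By \eqref{point} and \eqref{gsmall}, $\sup_{\Gamma_k^c}|G|\to0$ as $k\to\infty$, uniformly in $\la$. So the product over $u\notin\Gamma_k$ equals $\exp\{-\int_{\Gamma_k^c}\psi(G)+o(1)\}$, where $o(1)\to0$ as $k\to\infty$, uniformly in $\la$. Let $\la\to\infty$ and then $k\to\infty$. By \eqref{ptw} and \eqref{lim1}, $\int_{\Gamma_k^c}\psi(G)$ tends to the sum in \eqref{lim1} with the corner pair omitted. This completes the proof of Theorem \ref{main}.

\smallskip
\noi{\it Proof of Proposition \ref{exist}(ii), (iii).} For $s>0$, write $k(x_M;y_J)$ for the integral in \eqref{ks}. A change of variables gives
\begin{equation}\label{hom}
k(r^Px_M;r^Py_J)=r^{Q_{D^c}-1}k(x_M;y_J),\qquad r>0.
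\end{equation}
Suppose that the component vanishes. Then $k(x_M;\cdot)=0$ a.e.\ for every $x_M$; in the logarithmic case we use \eqref{hom} to pass from one shell to all of $\R^J$.

Consider the product of the intervals $(-y_i,x_i-y_i]$, $i\in M$, and the half-lines from $-y_i$ that point away from $0$, $i\in E$. When this set avoids the coordinate hyperplanes, $k(x_M;y_J)$ is, up to sign, the integral of $a_{\infty,J}(-y_D,\cdot)$ over it. Take rational $x_M$, use continuity in the endpoints, and form differences of half-lines. For a.e.\ $y_D$ it follows that $a_{\infty,J}(-y_D,\cdot)$ integrates to zero over every compact box avoiding the coordinate hyperplanes. Hence $a_{\infty,J}=0$ a.e.

For $s=0$, the same differencing gives $a_J(t_J)=0$ whenever all $t_i\ne0$, $i\in J$. Each $J\setminus\{i\}$ is null, so induction on the number of zero coordinates gives $a_J\equiv0$. This is impossible for $J\in\cJ_a$, which proves (ii).

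For (iii), note that $\sum_z\chi(x,z)\chi(x',z)=\prod_{i\in E}(1+\1(x_i=x_i'))$. So the covariance of the component is
$$\prod_{i\in D}x_ix_i'\prod_{i\in E}(1+\1(x_i=x_i'))\prod_{i\in L}(x_i\wedge x_i')$$
times a constant if $M=\emptyset$, and times $\int k(x_j;y_J)k(x_j';y_J)\d y_J$ if $M=\{j\}$. In the latter case \eqref{hom} gives $\int k(x_j;y_J)^2\d y_J={\rm const}\cdot x_j^{2H_j}$. For $x_j>x_j'$, the difference $k(x_j;\cdot)-k(x_j';\cdot)$ is a translate of $k(x_j-x_j';\cdot)$. Polarization now proves (iii). \hfill$\Box$

\subsection{Proofs of Theorems \ref{ND}--\ref{rest}}

Let $\cJ$ consist of all nonempty sets. For $s<s_0$, only singletons can maximize $\Phi(s,\cdot)$, and
\begin{equation}\label{left}
\Phi(s,\{i\})=|\gamma|-\gamma_i+s\big(p_i-\alpha(1-Q)\big),\qquad\Phi(s_0)=|\gamma|-\alpha(1-Q)s_0.
\end{equation}
For $s\ge s_0$, the only $J$ that can form a pair of $\Omega$ with $s$ is $J=\{i:s_i\le s\}$. The right slope of $\Phi$ at such an $s$ is
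\begin{equation}\label{right}
\alpha(Q-1)+(1-\alpha)Q_J.
\end{equation}

\noi{\it Proof of Theorem \ref{ND}.} The slope \eqref{right} lies between $\alpha(Q-1)$ and $Q-\alpha$, so it is negative. On $[0,s_0]$ the function $\Phi$ is convex, with end values $|\gamma|-\min\gamma_i$ and $|\gamma|-\min\alpha\beta_i\gamma_i$. Hence $\alpha H=|\gamma|-\gamma_*$. By \eqref{left}, $\Omega$ consists of:
\begin{itemize}\itemsep0pt
\item the pairs $(0,\{i\})$, $i\in I_+\cup I_0$;
\item the pair $(s_0,I_-\cup I_0)$, if $I_-\cup I_0\ne\emptyset$;
\item the segments $(0,s_0)\times\{\{i\}\}$, $i\in I_0$.
\end{itemize}
If $I_0=\emptyset$, we are in the power case, and $V_{s_0,I_-}=Y_{I_-}$. Since $\sum a(t)=0$, we have $k_{0,\{i\}}=\sum_{t_i>-y_i}a(t)$. So $V_{0,\{i\}}$ has the law of $F_i$.

If $i\in I_0$, then $s_0=\gamma_*q_i$. On the corresponding segment the kernel $k_{s,\{i\}}$ equals $\mu(t_i>1)|y_i|^{-1/\alpha}$ for $y_i<0$ and $-\mu(t_i<-1)y_i^{-1/\alpha}$ for $y_i>0$. Therefore
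$$s_0\int_{1<|y_i|^{q_i}\le\e}\psi(\theta k_{s,\{i\}})\,\d y_i=s_0p_i\psi_i(\theta)=\gamma_*\psi_i(\theta),$$
and the component has the law of $\gamma_*^{1/\alpha}F_i$. \hfill$\Box$

\medskip
\noi{\it Proof of Theorem \ref{LRD}.} The slopes in \eqref{left} are positive. The slope \eqref{right} equals $(\alpha-1)(Q^*-Q_J)$, and $0<Q^*<Q$. So $\Omega$ is the single pair, or contains the single segment, described in the theorem. \hfill$\Box$

\medskip
\noi{\it Proof of Theorem \ref{rest}.} Let $S_\la^\vep$ denote the partial sums of the innovations. By \eqref{cf}, $\la^{-|\gamma|/\alpha}S^\vep_\la\limfdd\Lambda$.

(i) Subtract $\sum a(t)$ from $a(0)$. The new coefficients either vanish or satisfy \eqref{kappa}. In the latter case $\alpha H=|\gamma|-\gamma_*<|\gamma|$, as computed above; that computation is also valid for $\nu=1$. By Theorem \ref{main}, $S_\la-(\sum a(t))S_\la^\vep=o_P(\la^{|\gamma|/\alpha})$.

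(ii) Now $\alpha>1$, and \eqref{left}--\eqref{right} give $\Omega=\{(s_0,M)\}$ and $\alpha H=|\gamma|$. Fix any $\kappa\in\R$ and add $\kappa-m(r_0)$ to $a(0)$. This turns $m(r)$ into $m_\la(r):=m(r)-m(r_0)+\kappa$. It changes $G(x;u)$ only for $u\in K_\la(x)$, where $R(u)\le Cr_0$. Since $g=1$ on $[1,r_0]$,
$$|m_\la(r)|\le C(1+\log_+(r_0/r))\le C\bar g(r),\qquad1\le r\le Cr_0.$$
In particular the new $a(0)$ is $O(\bar g(1))$. These bounds replace \eqref{kappa} in the proof of Lemma \ref{bound}, whose conclusions remain valid.

As $E=\emptyset$, the only other use of \eqref{kappa} is at the end of Lemma \ref{local}. There we now have $m_\la(\delta r_0)\to\kappa-\int_{\delta<\rho\le1}a_\infty$. The proof of Theorem \ref{main} therefore gives
$$\la^{-|\gamma|/\alpha}\big(S_\la-(m(r_0)-\kappa)S_\la^\vep\big)\limfdd V_{s_0,M},$$
with the kernel stated in (ii). Both assertions follow. \hfill$\Box$

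\subsection{Proof of Theorem \ref{obl}}

Put $\rho_T(t):=\rho(T^{-1}t)$ and $\bar\rho(t):=\max_i|t_i|^{\bar q_i}$. By the definition of $\bar q_i$ we have $\bar\rho\le C(\rho_T\vee1)$. For $r\ge1$, the set $\{\rho_T\le r\}$ contains $O(r^Q)$ lattice points. Hence $\sum_{\rho_T(t)>r}|a(t)|\le Cr^{Q-1}$, and the same holds with $\bar\rho$ in place of $\rho_T$.

Let $\cJ$ consist of all nonempty sets. Define $s_i$, $s_0$, $r_0$, $R$ and $v$ using $\bar q_i$ in place of $q_i$. Keep the original $Q$, and put $g(r):=r^{Q-1}$. For $s\le s_0$ let
$$\Phi(s,J):=\alpha(Q-1)s+s\sum_{i\in J}1/\bar q_i+\sum_{i\notin J}\gamma_i.$$
Extend $\Phi(s)=\max_J\Phi(s,J)$ beyond $s_0$ with slope $-c_0$, where $c_0:=\min(\alpha(1-Q),\alpha-Q)>0$. Then $H$ and $\Omega$ are as in the proof of Theorem \ref{ND}, with the new $\beta_i$. We verify the three analytic inputs of Sec.~3.3: the pointwise bound, \eqref{shell} and \eqref{ptw}.

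\smallskip
\noi{\it The pointwise bound.} With $K=K_\la(x)$ we have
\begin{equation}\label{diff}
G(x;u)=\sum_ta(t)\big(\1_K(u+t)-\1_K(u)\big).
\end{equation}
Now $R(u)=\min_id_i(u)^{\bar q_i}$ if ${\cal O}(u)=\emptyset$, and $R(u)=\max_{i\in{\cal O}(u)}d_i(u)^{\bar q_i}$ otherwise. In both cases the terms with $\bar\rho(t)<R(u)$ vanish. Thus $|G|\le C(R\vee1)^{Q-1}$. This gives \eqref{dom}, and \eqref{shell} for $r\le r_0$. It also gives $\sup|G|=o(A_\la)$, since $H>0$ for $\nu\ge2$.

\smallskip
\noi{\it The estimate \eqref{shell} for $r>r_0$.} On $\{R>r\}$ only the terms of \eqref{diff} with $\bar\rho(t)>r$ contribute, and these have $\rho_T(t)>cr$. Let $G_k$, $k\ge0$, be the sum of those among them with $r'<\rho_T(t)\le2r'$, where $r'=c2^kr$. By Minkowski's inequality,
$$\|G_k\|_{L^p}\le Cr'^{\,Q-1}\la^{|\gamma|/p},\qquad p=\max(1,\alpha).$$
The set $\{\rho_T\le2r'\}$ is covered by $C(r'/r_0)^Q$ translates of $\{\rho_T\le r_0\}\subset\prod_i[-Cn_i,Cn_i]$. So the support of $G_k$ has volume at most $C(r'/r_0)^Q\la^{|\gamma|}$. Using H\"older's inequality when $\alpha<1$, we obtain for every $\alpha$
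$$\int|G_k|^\alpha\le C\la^{\Phi(s_0)}(r'/r_0)^{-c_0}.$$
Summing over $k$ gives $\int_{R>r}|G|^\alpha\le C\la^{\Phi(s_0)}(r/r_0)^{-c_0}$, which implies \eqref{shell}.

\smallskip
\noi{\it The local limit.} Given \eqref{dom}, Steps 1 and 2 of Lemma \ref{local} concern only the geometry of $R$, and they are unchanged. For $s=0$, \eqref{ptw} follows from \eqref{diff} and $\sum|a(t)|<\infty$. For $s>0$ put $t=\lceil Tr^Pw\rceil$. Then
$$
r^{1-Q}G(x;u(y))=|\det T|\int ra(t)\big(\1_K(u(y)+t)-\1_K(u(y))\big)\d w.
$$
We have $r^{-P}T^{-1}t\to w$, so $ra(t)\to a_\infty(w)$ a.e. Also $r^{-1/\bar q_i}t_i\to(\bar Tw)_i$. For generic $y$ the bracket vanishes unless $\rho_T(t)>cr$, so the integrand is bounded by the integrable function $C/(1+\rho(w))$.

For a.e.\ $(y,w)$ the bracket converges to the product of $\prod_{i\in L}\1(0<y_i\le x_i)$ and a second factor. If $s=s_0$, this factor is the bracket in the definition of $Y_M$, evaluated at $t=\bar Tw$. If $s<s_0$ and $J=\{i\}$, it is $\chi(x,z)\eta(y_i,(\bar Tw)_i)$. This proves \eqref{ptw} with $\mu(\d t)$ in place of $a_\infty(t)\d t$.

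Finally, $(\bar Tr^Pw)_i=r^{1/\bar q_i}(\bar Tw)_i$ implies $\mu(\pm t_i>y)=y^{-\beta_i}\mu(\pm t_i>1)$ for $y>0$. So \eqref{lim1} and \eqref{lim2} hold, and their right-hand sides are identified as in the proof of Theorem \ref{ND}. \hfill$\Box$

\section{Random fields with vanishing marginal sums}

\noi{\it 1. Faces of any codimension.} Let $\sum a(t)=0$ and $Q<\alpha/(1+\alpha)$. All slopes of $\Phi(\cdot,J)$ are at most $\alpha(Q-1)+Q<0$. With $\cJ=\cJ_a$, the limit is therefore the sum of the $V_{0,J}$ over those $J\in\cJ_a$ that minimize $\sum_{i\in J}\gamma_i$. By Proposition \ref{exist}(ii) it is never zero. Since $a_\infty=0$ is allowed, this gives a nondegenerate limit, for every $\gamma$, for every ND linear RF with sufficiently rapidly decaying coefficients.

\medskip
\noi{\it 2. Vanishing row and column sums.} Let $\nu=\alpha=2$, $Q<1$, $\gamma_1=1$, and suppose that $a_{\{1\}}\equiv a_{\{2\}}\equiv0$. Then $\cJ_a=\{N\}$. For $\gamma_2>q_1/q_2$, the successive slopes of $\Phi$ are $3Q-2$, $p_1+3p_2-2$ and $Q-2$. Theorem \ref{main} and Proposition \ref{exist} give Table~2. The case $\gamma_2<q_1/q_2$ is symmetric.

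\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Parameter region & Normalization & Limit, up to a constant\\
\hline
$Q<2/3$ & $1$ & corner RF $V_{0,N}$\\
$Q=2/3$ & $(\log\la)^{1/2}$ & $B_{0,0}$\\
$Q>2/3$, \ $p_1+3p_2<2$ & $\la^{H'}$ & $B_{H',0}$, \ $H'=q_1(3Q-2)/2$\\
$p_1+3p_2=2$ & $\la(\log\la)^{1/2}$ & $B_{1,0}$\\
$p_1+3p_2>2$ & $\la^{1+\gamma_2H''}$ & $B_{1,H''}$, \ $H''=q_2(p_1+3p_2-2)/2$\\
\hline
\end{tabular}
\caption{Limits for $\gamma_2>q_1/q_2$ when all row and column sums vanish.}
\end{table}

All these limits are nonzero as soon as $a_\infty$ is not a.e.\ zero. An example is
$$a(t)={\rm sgn}(t_1t_2)/(1+|t_1|^{q_1}+|t_2|^{q_2}).$$
The corner RF retains the law of the innovations, so in general it is not Gaussian. The last two rows show that the Hurst index $1$, which in Table~1 of \cite{S20} appears only under LRD, also occurs for absolutely summable coefficients.

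\medskip
\noi{\it 3. Vanishing row sums only.} In the same setting let $a_{\{2\}}\equiv0$ and $a_{\{1\}}\not\equiv0$. Then $\cJ_a=\{\{1\},N\}$. The slope of $\Phi$ on $(0,s_0)$ is $p_1(1-2\beta_1)$, and all later slopes are smaller.

If $\beta_1\ge\frac12$, the limit is a multiple of $B_{0,1/2}$ for every $\gamma_2$, so there is no scaling transition. The normalization is $\la^{\gamma_2/2}$, with an extra factor $(\log\la)^{1/2}$ when $\beta_1=\frac12$.

If $\beta_1<\frac12$, the limit is a multiple of $B_{1/2-\beta_1,1/2}$ for $\gamma_2>q_1/q_2$. For $\gamma_2<q_1/q_2$ it is given by the last three rows of Table~2 with the coordinates exchanged.

\section{Concluding remarks}

Theorems \ref{main} and \ref{rest} together cover all $\nu$, $\alpha$, $q_1,\dots,q_\nu$ and $\gamma$ permitted by (A1)--(A2). Edge effects, fractional limits and logarithmic factors correspond to three positions of the maximum of $\Phi$: at the origin, at a breakpoint, and along a flat piece.

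One degeneracy remains. With $\cJ=\cJ_a$, the limit in Theorem \ref{main} can vanish, but only if every component has $s>0$ and $a_{\infty,J}=0$ a.e., while $a_J\not\equiv0$. Then (A2) provides only an upper bound for the relevant marginal sums, and a nonzero limit would require an assumption on the remainder $a-a_\infty$.

We have not treated non-normal domains of attraction, non-rectangular summation regions, or oblique axes when $Q\ge1$.

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{BDW} Bierm\'e, H., Durieu, O. and Wang, Y. (2017) Invariance principles for operator-scaling Gaussian random fields. Ann. Appl. Probab. 27. arXiv:1504.04891.

\bibitem{DP17} Damarackas, J. and Paulauskas, V. (2017) Spectral covariance and limit theorems for random fields with infinite variance. J. Multivariate Anal. 153.

\bibitem{DP19} Damarackas, J. and Paulauskas, V. (2019) Some remarks on scaling transition in limit theorems for random fields. arXiv:1903.09399.

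\bibitem{LR} Lahiri, S.N. and Robinson, P.M. (2016) Central limit theorems for long range dependent spatial linear processes. Bernoulli 22.

\bibitem{PiS17} Pilipauskait\.e, V. and Surgailis, D. (2017) Scaling transition for nonlinear random fields with long-range dependence. Stochastic Process. Appl. 127. arXiv:1603.05222.

\bibitem{PiS21} Pilipauskait\.e, V. and Surgailis, D. (2020) Scaling limits of linear random fields on $\Z^2$ with general dependence axis. arXiv:2002.11453.

\bibitem{PiS22} Pilipauskait\.e, V. and Surgailis, D. (2022) Local scaling limits of L\'evy driven fractional random fields. Bernoulli 28. arXiv:2102.00732.

\bibitem{PS15} Puplinskait\.e, D. and Surgailis, D. (2015) Scaling transition for long-range dependent Gaussian random fields. Stochastic Process. Appl. 125. arXiv:1409.2830.

\bibitem{PS16} Puplinskait\.e, D. and Surgailis, D. (2016) Aggregation of autoregressive random fields and anisotropic long-range dependence. Bernoulli 22. arXiv:1303.2209.

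\bibitem{ST} Samorodnitsky, G. and Taqqu, M.S. (1994) Stable Non-Gaussian Random Processes. Chapman and Hall.

\bibitem{Sp} Spodarev, E. Integrated hyperuniform infinitely divisible moving averages: a geometry-driven hierarchy of limit laws. arXiv:2407.06806. (Also circulated as: A Fubini-type limit theorem for the integrated hyperuniform infinitely divisible moving averages.)

\bibitem{S19} Surgailis, D. (2019) Anisotropic scaling limits of long-range dependent linear random fields on $\Z^3$. J. Math. Anal. Appl. 472. arXiv:1805.03570.

\bibitem{S20} Surgailis, D. (2020) Scaling transition and edge effects for negatively dependent linear random fields on $\Z^2$. Stochastic Process. Appl. 130. arXiv:1904.05134.

\bibitem{S23} Surgailis, D. (2023) Scaling transition for singular linear random fields on $\Z^2$: spectral approach. arXiv:2301.02015.

\end{thebibliography}

\end{document}
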